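# Random polygons with a prescribed number of vertices: the limit shape and the $n^{1/5}$ term in every convex body

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $K$ be a planar convex body of area 1. Let $Q^K_{n,m}$ be the probability that the convex hull of $N=n+m$ independent uniform points of $K$ has exactly $n$ vertices. In the *bi-pointed* model, $K$ is a triangle, two of its corners are added to the sample, and $Q^{\bullet\bullet}_{n,m}$ is the probability that exactly $n$ sample points are vertices.

Write $A(D)$ for area and $L(D)$ for affine perimeter, and set
$$\Phi_\lambda(D)=L(D)^3A(D)^\lambda,\qquad \Phi^*_\lambda=\max\{\Phi_\lambda(D):D\subset K\text{ compact convex}\}.$$

**Previous results.**

* Marckert and Morin [MM] found $\log Q^{\bullet\bullet}_{n,\lfloor\lambda n\rfloor}$ up to $o(n)$ and proved that the limit shape is a hyperbola. For general $K$, assuming that $\Phi_\lambda$ has a unique maximizer, they conjectured a formula with error $o(n)$ and a limit shape theorem [MM, §1.4].
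* Buchta [Bu] gave an exact sum for $Q^{\bullet\bullet}_{n,m}$. Besau and Thäle [BT] gave asymptotics for $n$ fixed or of order $\log N$.
* For $m=0$, Bárány [B1, B2] found the limit shape, and $\log Q^K_{n,0}$ up to $o(n)$, for every $K$. Bates and Sen [BS] obtained the same precision for convex chains with non-uniform densities. Morin [Mo] found an asymptotic equivalent of $Q^K_{n,0}$ for polygons.
* For the disc and $m=0$, Hilhorst, Calka and Schehr [HCS] derived a correction of order $n^{1/5}$ by a formal expansion involving integrated Brownian motion. I know of no earlier proof of it.

**New results.** We prove both conjectures of [MM], remove the uniqueness assumption, and find the next term of the expansion for every $K$.

Let $W$ be a standard Brownian motion and $I(s)=\int_0^sW$. Define
$$\mathcal E_T=\min\Big\{\int_0^TX:\ X-I\text{ affine},\ X\ge0\text{ on }[0,T]\Big\},\qquad \alpha(T)=-\log\mathbb E e^{-\mathcal E_T}.$$
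We show in §4 that $c_*=\lim_{T\to\infty}\alpha(T)/T$ exists in $(0,\infty)$.

**Theorem 1.** Fix any $K$ and $\lambda\ge0$, and let $m=\lfloor\lambda n\rfloor$.

(a) $\Phi_\lambda$ has a unique maximizer $C$. Its boundary has continuous positive curvature. Let $\gamma:\mathbb T=\mathbb R/\mathbb Z\to\partial C$ run counterclockwise from the rightmost point, proportionally to affine arclength. Then $\gamma'''=-\kappa\gamma'$ for a finite signed measure $\kappa$. The measure
$$\nu=\kappa+\frac{\lambda L(C)^3}{2A(C)}\,dt$$
is nonnegative and carried by $\{t:\gamma(t)\in\partial K\}$.

(b) Let $p$ be the density of the absolutely continuous part of $\nu$, and let $J=\int_0^1p^{2/5}dt$. Then
$$\log Q^K_{n,m}=-2n\log n+n\log\Big(\frac{e^2}4\,\frac{(1+\lambda)^{1+\lambda}}{\lambda^\lambda}\,\Phi_\lambda^*\Big)-c_*J\,(6n)^{1/5}+o(n^{1/5}).$$

(c) Condition the hull to have $n$ vertices $V_0,\dots,V_{n-1}$, listed counterclockwise from the rightmost one. There are $c_1,c_2>0$, depending on $K$ and $\lambda$, such that for $0<x\le1$,
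$$\mathbb P\big(\max_i|V_i-\gamma(i/n)|>x\big)\le\exp(c_1n^{1/5}-c_2nx^2).$$
In particular, the Hausdorff distance from the hull to $C$ is $O(n^{-2/5})$ in probability.

For polygons, $J=0$. For the disc, $C=K$ and $p=4\pi^2(1+\lambda)$, so the third term in (b) is $-2c_*(3\pi^4(1+\lambda)^2n)^{1/5}$. Taking $\lambda=0$ proves an expansion of the form found in [HCS].

The next bounds are uniform in $K$ and allow $m/n$ to be unbounded.

**Theorem 2.** There are absolute constants $c_3,c_4>0$ such that, for every $K$ and all $3\le n\le N\le c_3n^3$,
$$\exp\big(-c_4N^{2/5}n^{-1/5}\big)\ \le\ \frac{Q^K_{n,m}}{\binom Nn\big(e^2\Phi^*_{m/n}/(4n^2)\big)^n}\ \le\ 6N^2 .$$

This determines $\log Q^K_{n,m}$ up to $o(n)$ whenever $n\gg N^{1/3}$. For smooth $K$, the typical number of vertices has order $N^{1/3}$.

In the bi-pointed model we replace the logarithmic estimate of [MM] by an equivalent.

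**Theorem 3.** Let $\lambda=m/n$ and define $r>0$ by $\sinh(2r)/(2r)=1+\lambda$. Uniformly for $\lambda$ in compact subsets of $(0,\infty)$,
$$Q^{\bullet\bullet}_{n,m}=\frac{2^n}{n!\,(n+1)!}\cdot\frac{r^{2n+1}(\coth r)^{2N+1}}{(1+\lambda)\sqrt{\pi n(\cosh 2r-1-\lambda)}}\,\big(1+O(1/n)\big).$$

For $(n,m)=(12,14)$ the main term is about $8.48\cdot10^{-11}$. The exact value given in [MM] is about $8.45\cdot10^{-11}$.

**Method.** The first variation of $\Phi_\lambda$ supplies a change of measure that makes the edges independent. We then cut $\partial C$ into short blocks and prove a local limit theorem in each. Independent-edge models go back to Sinai [Si] and to [BRSZ]. The link with integrated Brownian motion is due to [HCS].

## 2. The maximizer

Let $u=(\cos\theta,\sin\theta)$ and $v=u_\theta$. A compact convex set $D$ has a support function $h_D$ and a length measure $S_D=(h_D)_{\theta\theta}+h_D\ge0$. Let $f_D$ be the density of the absolutely continuous part of $S_D$, so that $L(D)=\int f_D^{2/3}d\theta$. We use these standard facts [Sc, Lu].

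* $S_D$ is Minkowski additive and weakly continuous, and it determines $D$ up to translation. Every even finite nonnegative measure is some $S_D$.
* An integrable $h$ with $h_{\theta\theta}+h\ge0$ is a.e. equal to a support function.
* The mixed area $V(D,E)=\frac12\int h_D\,dS_E\ge0$ is symmetric, $V(D,D)=A(D)$, and $V(D,E)^2\ge A(D)A(E)$ (Minkowski's inequality).
* $L$ is upper semicontinuous, $L^3$ scales like area under affine maps, and $L^3\le8\pi^2A$, with equality for ellipses.

### Proof of Theorem 1(a)

A maximizer $C$ exists by compactness. Write $L=L(C)$, $A=A(C)$, $f=f_C$ and $q=f^{-1/3}/L$.

For convex $D\subset K$, differentiate $\log\Phi_\lambda((1-s)C+sD)$ at $s=0^+$. Monotone convergence applies to the difference quotients of the concave integrand of $L$, and gives
$$\int qf_D\,d\theta+\frac\lambda{2A}\int h_C\,dS_D\le1+\lambda,\tag{1}$$
with equality for $D=C$.

For a small fixed $c>0$ and any probability density $\chi$, there is $D\subset K$ with $S_D=c(\chi(\theta)+\chi(\theta+\pi))d\theta$, because such a set has perimeter $2c$. Hence (1) shows that $q$ is essentially bounded. So $f$ is bounded away from 0.

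It follows that for smooth $\psi\ge0$ and small $s>0$, $h_C-s\psi$ is the support function of a subset of $C$. Applying (1) to it gives $\int(q+\frac\lambda{2A}h_C)(\psi_{\theta\theta}+\psi)\,d\theta\ge0$. Therefore, after changing $q$ on a null set,
$$q+\frac\lambda{2A}h_C=h_M$$
for a compact convex set $M$. In particular $q$ is Lipschitz. Since $q^{-3}=L^3f$ is integrable, $q$ has no zero.

Any convex $D\subset K$ is a limit of convex subsets of $K$ with smooth support functions: mollify $h_D$ and contract slightly towards an interior point of $K$. Thus (1) implies
$$\int h_M\,dS_D\le1+\lambda\qquad(D\subset K).\tag{2}$$
Taking $D=C$ shows that $S_C$ has no singular part, and that equality holds. Taking $D=K$ then gives $\int(h_K-h_C)\,dS_M\le0$, so
$$h_C=h_K\quad\text{on }\operatorname{supp}S_M.\tag{3}$$

*Uniqueness.* Let $C_0,C_1$ be maximizers and $D=(C_0+C_1)/2$. Then $A(D)\ge\sqrt{A(C_0)A(C_1)}$ and $L(D)\ge\sqrt{L(C_0)L(C_1)}$. The second inequality is strict unless $f_{C_0}=f_{C_1}$ a.e. Hence $S_{C_0}=S_{C_1}$ and $C_1=C_0+a$. Now $C_0+[0,a]\subset K$ is also a maximizer, and its length measure has atoms unless $a=0$.

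*Affine coordinates.* Identify the $\theta$-circle with $\mathbb T$ by $t(0)=0$ and $dt=L^{-3}q^{-2}d\theta=q\,dS_C$. Primes denote $t$-derivatives, and first derivatives are taken right-continuous. For $w=\gamma'$ we compute
$$w=v/q,\qquad w'=-L^3(qu+q_\theta v),\qquad\det(w,w')=L^3 .$$
Thus $w''=-\kappa w$, where $\kappa$ is the measure $L^3q(q_{\theta\theta}+q)$. Put $\mu=\lambda L^3/(2A)\le4\pi^2\lambda$. Then
$$\nu=\kappa+\mu\,dt=L^3q\,S_M\ge0,$$
and (3) completes the proof. ∎

### Two further properties

If $\psi=q\phi$ is a difference of support functions, then $\phi'=L^3(q\psi_\theta-q_\theta\psi)$. Differentiating gives the identity of measures
$$\phi''+\kappa\phi=L^3q(\psi_{\theta\theta}+\psi).\tag{4}$$
Integrating it against $\phi$ gives
$$\int\phi^2d\kappa-\int\phi'^2dt=L^3\int(\psi^2-\psi_\theta^2)\,d\theta.\tag{5}$$

**Lemma 4.** (i) With absolute constants, $|\kappa|(\mathbb T)+\nu(\mathbb T)=O(1+\lambda)$, and $|\kappa|(\Delta)=O(\sqrt{1+\lambda})$ for every interval $\Delta$ of length at most $\tau=\frac13(1+\lambda)^{-1/2}$.

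(ii) $M$ has nonempty interior.

*Proof.* (i) For smooth $\psi$ and small $s$, Minkowski's inequality for $h_C$ and $h_C+s\psi$ reads $2A\int(\psi^2-\psi_\theta^2)\,d\theta\le(\int\psi\,dS_C)^2$. This extends to Lipschitz $\psi$ by density. With (5) it gives the affine Wirtinger inequality of Andrews [An] (see also [Iv]), in the form
$$\int\phi^2d\nu\le\int\phi'^2dt+\mu\int\phi^2dt+4\pi^2\Big(\int\phi\,dt\Big)^2.$$
Apply this to $\phi=1$, and to the trapezoid equal to 1 on $\Delta$ with ramps of length $\tau$. Then use $|\kappa|\le\nu+\mu\,dt$.

(ii) Suppose $M$ lies in a line. Let $D$ be $C$ stretched by a factor 2 along that line, so that $V(M,D)=V(M,C)$. Then $x=\int q\,dS_D$ and $y=V(C,D)/A$ satisfy $x+\lambda y=1+\lambda$, whence $xy^\lambda\le1$.

Since $\int q^{-2}d\theta=L^3$, Hölder's inequality gives $L(D)^3\le x^2L^3$. Minkowski's inequality gives $A(D)\le y^2A$. So $\Phi_\lambda(D)\le\Phi_\lambda(C)$, which contradicts $\Phi_\lambda(D)=2^{1+\lambda}\Phi_\lambda(C)$. ∎

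## 3. Independent edges

From now on $m=\lfloor\lambda n\rfloor$. For Theorem 2 we take $\lambda=m/n$.

The quantity $Q^K_{n,m}/\binom Nn$ is the integral of $A(P)^m$ over the $n$-tuples of $K$ in convex position, where $P$ is their hull. Let $x_P(t)=h_Pu+(h_P)_\theta v$ be the vertex of $P$ with outer normal $u(\theta(t))$. The polygon is determined by $x=x_P(0)$ and its counterclockwise edge vectors $z_1,\dots,z_n$, listed in any order.

Passing from cyclically ordered vertices to one vertex and $n-1$ edges is unimodular. Vertices and edges both have $n!$ labellings. We may therefore integrate with respect to $dx\,dz_1\cdots dz_{n-1}$, with $z_n=-\sum_{i<n}z_i$.

Write $z=\xi w(t)/(2n)$ with $\xi>0$. Then $dz=\frac{L^3}{4n^2}\xi\,d\xi\,dt$, so
$$g(z)=\frac{4n^2}{L^3}e^{-\xi}$$
is a probability density. Under it, $t$ is uniform and $\xi$ is independent with density $\xi e^{-\xi}$.

Set $\phi=(h_C-h_P)/(L^3q)$. By (4) and the formulas for $w$ and $w'$,
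$$\phi''+\kappa\phi=dt-\frac1{2n}\sum_i\xi_i\delta_{t_i},\tag{6}$$
$$\gamma-x_P=\phi'w-\phi w'.\tag{7}$$
Integrating (6) gives $\sum\xi_i=2n-2n\int\phi\,d\kappa$. Define
$$d\Lambda=g(z_1)\cdots g(z_n)\,dx\,dz_1\cdots dz_{n-1},\qquad G(P)=e^{-2n\int\phi\,d\kappa}\,(A(P)/A)^m .$$
We obtain the exact formula
$$Q^K_{n,m}=\binom Nn\Big(\frac{e^2L^3}{4n^2}\Big)^nA^m\,R,\qquad R=\int_{P\subset K}G\,d\Lambda.\tag{8}$$

Let $y=V(C,P)/A=1-\frac{L^3}{2A}\int\phi\,dt\ge0$. Minkowski's inequality gives $(A(P)/A)^m\le y^{2m}\le e^{2m(y-1)}$. Together with (3), this shows that for $P\subset K$,
$$G\le e^{2(\lambda n-m)}e^{-2n\int\phi\,d\nu},\qquad\phi\ge0\text{ on }\operatorname{supp}\nu.\tag{9}$$
Also $x\in K$ and $g(z_n)\le4n^2/L^3$. So for every function $\Psi\ge0$ of $z_1,\dots,z_{n-1}$,
$$\int_{P\subset K}\Psi\,d\Lambda\le\frac{4n^2}{L^3}\,\mathbb E\Psi,\tag{10}$$
where on the right the $z_i$ are i.i.d. with density $g$.

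**Upper bound in Theorem 2.** By (9) and (10), $R\le4n^2/L^3$. By John's theorem, $K$ contains an ellipse $E$ of area at least $1/4$. With $s=1/(2+\lambda)$,
$$L^3\ge\Phi_\lambda((1-s)K+sE)\ge2\pi^2s^2(1-s)^{2\lambda}\ge2\pi^2e^{-2}(2+\lambda)^{-2}.$$
Hence $R\le8e^2\pi^{-2}N^2\le6N^2$. ∎

By (8) and Stirling's formula, Theorem 1(b) is equivalent to
$$(6n)^{-1/5}\log R\to-c_*J.\tag{11}$$

## 4. The Gaussian problem

Restricting a competitor to two subintervals shows that $\mathcal E_{T+T'}$ dominates the sum of independent copies of $\mathcal E_T$ and $\mathcal E_{T'}$. So $\alpha$ is positive and superadditive, and
$$c_*=\lim_T\alpha(T)/T=\sup_T\alpha(T)/T\in(0,\infty].$$
Brownian scaling gives $\mathcal E_T\overset d=T^{5/2}\mathcal E_1$.

Consider the Markov process $Y=(X,X',U)$ with
$$dX'=dW,\qquad dU=-\sqrt{2/3}\,dW+\sqrt{1/3}\,dW^\perp,$$
where $W^\perp$ is an independent Brownian motion. It has a nondegenerate Gaussian transition density. For a bounded path functional $F$ on $[0,T]$, let $\mathcal K^F_T(y,y')$ be this density times the expectation of $F$ under the bridge from $y$ to $y'$. Write $\mathcal K_T$ when the functional is
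$$F_*=e^{-\int_0^TX}\,\mathbf 1\{\min X>0\}.$$
The kernels $\mathcal K_T$ satisfy the Chapman–Kolmogorov equation.

The bridge is a fixed centred Gaussian process plus a deterministic path linear in $(y,y')$. So $\mathcal K_T$ is lower semicontinuous. It is positive when $y_1,y_1'>0$, because the support of the bridge contains every smooth path $(X,X',U)$ with these endpoints. It is therefore bounded below on compact subsets of $\{y_1,y'_1>0\}$.

Let $\mathcal B$ be the closed unit ball about $(2,0,0)$, and put $\beta_T=\inf_{\mathcal B\times\mathcal B}\mathcal K_T>0$. For integer $T$ and $y\in\mathcal B$ we have $e^{-\alpha(T)}\ge\mathbb E_yF_*\ge(\beta_1|\mathcal B|)^T$. Hence $c_*<\infty$.

The next lemma says that pinning the endpoints costs nothing to leading order.

**Lemma 5.** $\limsup_{T\to\infty}T^{-1}\log\beta_T\ge-c_*$.

*Proof.* Fix a small $\varepsilon>0$ and let $S$ be a large integer. Let $\mathcal G$ be the event that $\mathcal E_S\le(c_*+1)S$ and that $W$ oscillates by at most 1 on each cell of the grid $S^{-2}\mathbb Z\cap[0,S]$. The second condition fails with probability $O(S^3e^{-S^2/8})$. Since $\alpha(S)\le c_*S$,
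$$\mathbb E[e^{-\mathcal E_S};\mathcal G]\ge\tfrac12e^{-c_*S}.$$

On $\mathcal G$, let $X$ attain $\mathcal E_S$. The middle third of $[0,\varepsilon S]$ contains a point $s_0$ with $X(s_0)\le h:=3(c_*+1)/\varepsilon$. A minimizer of $X(s)+(s-s_0)^2$ on $[0,\varepsilon S]$ is within $\sqrt h$ of $s_0$. It is thus interior, and there $X\le h$ and $|X'|\le2\sqrt h$.

Moving to the nearest grid point, and arguing likewise at the other end, we find grid points $s_1\le\varepsilon S$ and $s_2\ge(1-\varepsilon)S$ at which $X+|X'|=O_\varepsilon(1)$.

Given $W$, the event $|W^\perp(s_2)-W^\perp(s_1)|\le1$ has probability at least $cS^{-1/2}$. On this event, start $Y$ at time $s_1$ from any point of
$$(X(s_1),X'(s_1),0)+[\varepsilon,2\varepsilon]\times[0,\varepsilon/S]\times[0,1].$$
On $[s_1,s_2]$ its first coordinate lies between $X+\varepsilon$ and $X+3\varepsilon$. Both endpoints lie in a compact set $\mathcal C\subset\{y_1>0\}$ depending only on $\varepsilon$. By Fubini's theorem, summing over all possible grid pairs,
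$$\sum_{s_1,s_2}\iint_{\mathcal C\times\mathcal C}\mathcal K_{s_2-s_1}\ge\tfrac c2\,\varepsilon^2S^{-3/2}e^{-(c_*+3\varepsilon)S}.$$

There are at most $S^6$ pairs. Take the largest term and add one unit of time at each end, using that $\mathcal K_1$ is bounded below on $(\mathcal B\cup\mathcal C)^2$. For large $S$ this gives $T\ge(1-2\varepsilon)S$ with $\beta_T\ge e^{-(c_*+4\varepsilon)S}$. Let $S\to\infty$, then $\varepsilon\to0$. ∎

Write $[x]=\min(1,\max(0,x))$. As $H\to\infty$, the functionals
$$F=e^{-\int_0^TX}\,[H\min X]\,[H-\|Y\|_\infty]$$
increase to $F_*$. Each is bounded by 1 and Lipschitz for the uniform norm, so its kernel is continuous. By compactness of $\mathcal B\times\mathcal B$, for each $T$ we can fix $H=H(T)$ with
$$\mathcal K_T^F\ge\beta_T/2\quad\text{on }\mathcal B\times\mathcal B.\tag{12}$$

## 5. Blocks

Drive equation (6) by a Poisson process $\Pi$ of points $(t_i,\xi_i)$ with intensity $n\,dt\,\xi e^{-\xi}d\xi$. On a block $\Delta=(t_0,t_0+T\ell]$, put $t=t_0+\ell s$ and
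$$b=n\ell,\qquad a=\sqrt{\frac{3\ell^3}{2n}},\qquad X(s)=\frac{\phi(t)}a,\qquad U(s)=\frac{\#\{i:t_i\le t\}-nt}{\sqrt b}.$$
Again write $Y=(X,X',U)$, with $X'=dX/ds$. Note that $2na\ell=\sqrt{6n\ell^5}$. Equation (6) becomes
$$X''+\tilde\kappa X=dW_b,\qquad W_b(s)=\sqrt{\frac2{3b}}\Big(bs-\frac12\sum_{0<s_i\le s}\xi_i\Big),$$
where $\tilde\kappa$ has total variation $\|\tilde\kappa\|=\ell|\kappa|(\Delta)$.

Fix $T$, and let $b\to\infty$ and $\|\tilde\kappa\|\to0$. The integral form of the equation shows that dropping $\tilde\kappa$ changes $Y$ by $O(\|\tilde\kappa\|(|Y(0)|+\|W_b\|_\infty))$. Likewise, the fundamental solutions $\chi_1,\chi_2$ of the homogeneous equation tend to $1$ and $s$, uniformly together with their derivatives. Since $\mathbb E\xi=2$ and $\mathbb E\xi^2=6$, Donsker's theorem shows that $Y$ converges in law to the Gaussian process of §4.

Below, $dy'$ denotes Lebesgue measure in the first two coordinates times $b^{-1/2}$ times counting measure on the lattice of values of $U(T)$.

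**Lemma 6.** Fix $T$, and $F$ as in (12). If $b$ is large enough and $\|\tilde\kappa\|$ is small enough, depending only on $T$, then for every $y\in\mathcal B$,
$$\mathbb E_y[F(Y);Y(T)\in dy']\ge\tfrac14\beta_T\,dy'\quad\text{on }\mathcal B.$$

*Proof. Step 1: the endpoint density.* Given that the block has $r$ points, $(X,X')(T)$ is a constant minus $(6b)^{-1/2}$ times a sum of $r$ i.i.d. vectors $\xi\omega(s)$. Here $s$ is uniform on $[0,T]$ and, by variation of constants,
$$\omega(s)=\begin{pmatrix}\chi_1(T)&\chi_2(T)\\\chi_1'(T)&\chi_2'(T)\end{pmatrix}\begin{pmatrix}-\chi_2(s)\\\chi_1(s)\end{pmatrix}.$$
The Wronskian is 1, so $\det(\omega,\omega')=1$. Also $\omega(s)\to(T-s,1)$ uniformly. Hence $(s,\xi)\mapsto\xi\omega(s)$ is injective, and $\xi\omega(s)$ has density $e^{-\xi}/T$ on a cone.

These densities are uniformly bounded, have uniform exponential tails, and converge in $L^1$. Their characteristic functions are therefore bounded in $L^2$, and are at most $e^{-c\min(|\zeta|^2,1)}$ in modulus at frequency $\zeta$. Fourier inversion and dominated convergence give the uniform local limit theorem for their sums.

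Combine this with Stirling's formula for the Poisson number $r$. The values $1\le r\le bT/2$ have exponentially small probability and conditional density $O(b)$, so they are negligible. We conclude that on $\{r\ge1\}$, the density of $Y(T)$ converges uniformly to the Gaussian transition density.

*Step 2: inserting $F$.* Split $\Pi$ into independent parts carrying fractions $1-\delta$ and $\delta\le\frac12$ of the intensity. By linearity $Y=Y^1+Y^2$, with $Y^1(0)=y$ and $Y^2(0)=0$. Doob's inequality gives $\mathbb E\|Y^2\|_\infty=O(\sqrt\delta)$. For a lower bound we may restrict to the event that both parts are nonempty. Step 1 applies to each part.

Replacing $F(Y)$ by $F(Y^1)$ changes the density in the lemma by at most $\operatorname{Lip}(F)\,\mathbb E\|Y^2\|_\infty$ times the supremum of the density of $Y^1(T)$. This is $O(\sqrt\delta)$. The same estimate holds for the Gaussian process.

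After the replacement, the density is $\mathbb E[F(Y^1)\,g_2(y'-Y^1(T))]+o(1)$, where $g_2$ is the density of $Y^2(T)$. By Step 1 and Donsker's theorem, it converges to its Gaussian counterpart along any convergent sequence of pairs $(y,y')$. Choose $\delta$ small and use (12). ∎

**Lemma 7.** Fix $T$. Partition $(0,1]$ into $k\ge2$ blocks $\Delta_j$ of lengths $T\ell_j$, each satisfying the hypotheses of Lemma 6. Assume that $0.99\le\ell_{j+1}/\ell_j\le1.01$ cyclically, that $\bar\ell=\max\ell_j\le(1+\lambda)^{-1/2}$, and that all $n\ell_j$ are large in terms of $T$. Let $Y_j$ be the rescaled path of a polygon $P$ on $\Delta_j$. Then, for an absolute $c_0>0$,
$$\int\prod_jF(Y_j)\,d\Lambda\ge(c_0\beta_T)^k.\tag{13}$$
Wherever the product is nonzero, $P\subset K$ and
$$\log G\ge-2n\int\phi\,d\nu-O_T(\lambda\bar\ell).\tag{14}$$

*Proof.* Let $\pi_n=\mathbb P(|\Pi|=n)\le n^{-1/2}$. Multiplying $\Lambda$ by $\pi_n$ turns the multinomial weights of the block counts into products of Poisson probabilities, restricted to total count $n$.

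Keep only configurations with no empty block. Use as coordinates the $k$ vertices $x_P(t)$ at the junctions of the blocks, and all edges but one in each block. This change of variables is unimodular. By (7), a junction vertex is an affine function of $(\phi,\phi')$ with Jacobian $L^3$. These $k$ Jacobians convert the densities of the $k$ block sums into transition densities of $(\phi,\phi')$.

Thus $\pi_n$ times the left side of (13) is at least the integral, over the junction states, of the cyclic product of the densities in Lemma 6. The junction $t=0\equiv1$ is constrained to have $U=0$.

Restrict each junction state to the ball of radius $1/2$ about $(2,0,0)$, in the scale of the block ending there. It then lies in $\mathcal B$ in the scales of both adjacent blocks. Each such ball has $dy'$-measure at least an absolute $c>0$, and the slice $U=0$ has measure at least $cn^{-1/2}$. This proves (13).

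Where the product is nonzero, $0<\phi\le Ha_j$ and $|\phi'|\le Ha_j/\ell_j$ on $\Delta_j$. In particular $P\subset C\subset K$. By (5) and Lemma 4(i),
$$d:=1-\frac{A(P)}A=\frac{L^3}A\Big(\int\phi\,dt-\frac12\int\phi^2d\kappa+\frac12\int\phi'^2dt\Big)=\frac{L^3}A\int\phi\,dt+O_T(\bar\ell/n).$$
Also $d^2=O_T(\bar\ell/n)$, so $0\le d\le\frac12$. Therefore
$$m\log(1-d)\ge-\lambda n(d+d^2)\ge-2n\mu\int\phi\,dt-O_T(\lambda\bar\ell),$$
which is (14). ∎

## 6. Completion of Theorems 1 and 2

### Lower bound in Theorem 2

Take $T=1$ and $k=\lceil N^{2/5}n^{-1/5}\rceil$ equal blocks. Then
$$b=n/k\ge\tfrac12(n^3/N)^{2/5},\qquad\sqrt{1+\lambda}/k\le(N/n^3)^{1/10}.$$
By Lemma 4(i), $\|\tilde\kappa\|=O(\sqrt{1+\lambda}/k)$. So Lemma 7 applies if $c_3$ is small. In (14), we have $2n\int\phi\,d\nu=O(Nk^{-3/2}n^{-1/2})=O(k)$ and $\lambda/k\le k$. Since $F\le1$, (13) gives $R\ge e^{-O(k)}$, with absolute constants. ∎

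### Lower bound in (11)

Fix $T$ and a continuous function $\rho>0$ on $\mathbb T$. Cut $(0,1]$ into
$$k=\Big\lceil T^{-1}(6n)^{1/5}\int\rho^{2/5}dt\Big\rceil$$
blocks of equal $\rho^{2/5}dt$-mass. Uniformly for $t\in\Delta_j$,
$$\ell_j\sim(6n\rho(t)^2)^{-1/5},\qquad2na_j\ell_j\rho(t)\to1,\qquad2na_j\sim(6n)^{1/5}\rho(t)^{-3/5}.$$
Lemma 7 applies for large $n$. Put $\eta(\rho)=\int\rho^{-3/5}\,d(\nu-\rho\,dt)_+$. Where $\prod F(Y_j)\neq0$,
$$2n\int\phi\,d\nu\le\sum_j\int_0^TX_j\,ds+\big(H\eta(\rho)+o(1)\big)(6n)^{1/5}.$$
Since $F(Y_j)\le e^{-\int X_j}$, (13) and (14) give
$$\liminf_n\,(6n)^{-1/5}\log R\ge\frac{\log(c_0\beta_T)}T\int\rho^{2/5}dt-H\eta(\rho).\tag{15}$$

We now choose $\rho$. Given $\delta>0$, take:

* a continuous $p_1\ge0$ with $\|p-p_1\|_1\le\delta$;
* a compact Lebesgue-null set carrying all but $\delta$ of the mass of the singular part of $\nu$;
* a continuous $\chi\ge0$, equal to 1 on that set, with $\int\chi\,dt\le\delta^2$.

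For $\rho=\delta+p_1+\chi/\delta$ we have
$$\|\rho-p\|_1\le3\delta,\qquad\eta(\rho)\le2\delta^{2/5}+\delta^{3/5}\nu(\mathbb T).$$
As $\delta\to0$ with $T$ fixed, the right side of (15) tends to $JT^{-1}\log(c_0\beta_T)$. Lemma 5 now shows that the lower limit is at least $-c_*J$.

### Upper bound in (11)

Fix $T$. Take $k=\lceil(6n)^{1/5}/T\rceil$ equal blocks, and rescale each to $[0,1]$, so that $\ell=1/k$. Let $E_j\ge0$ be the infimum of $2n\int_{\Delta_j}\phi\,d\nu$ over all solutions of (6) on $\Delta_j$ that are nonnegative $\nu$-a.e. It depends only on the points in $\Delta_j$.

By (9), $G\le e^2\prod_je^{-E_j}$ when $P\subset K$. Discard the factor of the block containing $t_n$, and sum over the $k$ possibilities for that block. Then apply (10), and Poissonize at cost $1/\mathbb P(|\Pi|=n-1)=O(\sqrt n)$. Independence of the blocks gives
$$R\le O(n^{5/2})\sum_{i=1}^k\prod_{j\ne i}\mathbb E e^{-E_j}.\tag{16}$$

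Put $\sigma_n(t)=-\log\mathbb Ee^{-E_j}\ge0$ for $t\in\Delta_j$. We claim that for a.e. $t$,
$$\liminf_n\sigma_n(t)\ge\alpha\big(Tp(t)^{2/5}\big),\tag{17}$$
where $\alpha(0)=0$.

We may assume $p(t)>0$. On the block containing $t$, write $2n\int\phi\,d\nu=\int X\,d\tilde\nu_n$. Since $2na\ell\to T^{5/2}$, Lebesgue's differentiation theorem shows that for a.e. such $t$, $\tilde\nu_n\to T^{5/2}p(t)\,ds$ in total variation.

By Skorokhod's representation theorem, we may assume that the solutions $I_n$ with zero initial data converge uniformly to $I$, almost surely. Every competitor has the form $X_n=I_n+x_n\chi_1+y_n\chi_2$. If $\int|X_n|\,d\tilde\nu_n$ is bounded along a subsequence, then so is $(x_n,y_n)$. A further subsequence converges uniformly to a nonnegative function that differs from $I$ by an affine function, and the integrals converge.

Hence $\liminf E_j\ge T^{5/2}p(t)\,\mathcal E_1$ almost surely. The reverse Fatou lemma and Brownian scaling give (17).

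For any $\Theta>0$, (16) implies
$$\log R\le O(\log n)+\Theta-k\int\min(\sigma_n,\Theta)\,dt.$$
Apply Fatou's lemma and (17), then let $\Theta\to\infty$:
$$\limsup_n\,(6n)^{-1/5}\log R\le-\int T^{-1}\alpha(Tp^{2/5})\,dt.$$
Letting $T\to\infty$, Fatou's lemma bounds this by $-c_*J$. This proves (11), and so Theorem 1(b). ∎

### Proof of Theorem 1(c)

The conditioned hull has law $R^{-1}G\,\mathbf 1_{P\subset K}\,\Lambda$. By (9)–(11), the probability of an event depending on $z_1,\dots,z_{n-1}$ is at most $e^{O(n^{1/5})}$ times its probability for i.i.d. edges.

For i.i.d. edges, $\mathbb E[z_i;t_i\le t]=(\gamma(t)-\gamma(0))/n$. Apply Bernstein's inequality at the points $t=j/n$ to the counts, and to the positive and negative parts of each coordinate. Use monotonicity between these points. For $n^{-1/2}\le x\le1$, outside an event of probability $O(ne^{-cnx^2})$, we get for all $t\in[0,1]$
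$$\Big|\sum_{i<n,\ t_i\le t}z_i-\gamma(t)+\gamma(0)\Big|\le x,\qquad\Big|\frac{\#\{i<n:t_i\le t\}}n-t\Big|\le x.$$

Taking $t=1$ gives $|z_n|\le x$. So $|x_P(t)-\gamma(t)-d|\le2x$ for all $t$, where $d=x_P(0)-\gamma(0)$. By (3) and $P\subset K$, we have $\langle d,u\rangle\le2x$ on $\operatorname{supp}S_M$. By Lemma 4(ii), this support lies in no closed half-circle. Hence $|d|=O(x)$.

Finally, $V_i=x_P(t_{(i)})$, where the $i$-th order statistic satisfies $|t_{(i)}-i/n|\le x+1/n$. Thus $\max_i|V_i-\gamma(i/n)|=O(x)$. Adjusting the constants gives (c), which is trivial for $x=O(n^{-1/2})$. ∎

## 7. Proof of Theorem 3

Write $Q_{n,m}=Q^{\bullet\bullet}_{n,m}$. Buchta's recursion [Bu], in the form of [MM, Theorem 1.1], is
$$N(N+1)Q_{n,m}=2\sum_{k=0}^m(k+1)Q_{n-1,m-k},\qquad Q_{0,m}=\mathbf 1_{m=0}.$$
In particular $Q_{n,0}=d_n:=2^n/(n!(n+1)!)$. The functions $y_n(u)=\sum_mQ_{n,m}u^{n+m+1}$, defined for $|u|<1$, therefore satisfy
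$$u(1-u)^2y_n''=2y_{n-1}.$$

**Change of variable.** The function $\zeta(u)=(\operatorname{artanh}\sqrt u)^2$ maps the unit disc biholomorphically onto $\Omega=\{r^2:|\operatorname{Im}r|<\pi/4\}$, which is star-shaped about 0. It satisfies $u(1-u)^2\zeta'^2=\zeta$.

Put $j=\zeta'^{-1/2}$ with $j(0)=1$, and write $y_n=j\,Z_n(\zeta)$. Then
$$Z_n''=2Z_{n-1}/\zeta+BZ_n,$$
where $B=-j''/(j\zeta'^2)$, regarded as a function of $\zeta$, is holomorphic on $\Omega$.

Write $Z_n=d_n\zeta^{n+1}g_n$, so that $g_n(0)=1$. Integrating twice gives, for $n\ge1$,
$$g_n(\zeta)=n(n+1)\int_0^1(1-s)s^{n-1}g_{n-1}(s\zeta)\,ds+\zeta^2\int_0^1(1-s)s^{n+1}(Bg_n)(s\zeta)\,ds.$$

On a compact subset of $\Omega$ that is star-shaped about 0, let $\epsilon_n=\sup|g_n(\zeta)-1|/|\zeta|<\infty$. The first kernel is a probability density with mean $n/(n+2)$. Hence
$$\epsilon_n\le\frac n{n+2}\,\epsilon_{n-1}+O(n^{-2})(1+\epsilon_n).$$
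So $b_n=(n+1)(n+2)\epsilon_n$ satisfies $(1-O(n^{-2}))\,b_n\le b_{n-1}+O(1)$, and therefore $b_n=O(n)$. We have shown that, locally uniformly in the disc,
$$y_n(u)=d_n\,j(u)\,\zeta(u)^{n+1}\big(1+O(1/n)\big).\tag{18}$$

**Saddle point.** Let $D=\zeta/u$. All its Taylor coefficients are positive. At $u_0=\tanh^2r$, direct differentiation gives
$$\frac{uD'}D=\frac{\sinh2r}{2r}-1=\lambda,\qquad\sigma^2:=u\frac d{du}\frac{uD'}D=\frac{(1+\lambda)(\cosh2r-1-\lambda)}2,\qquad Dj=\frac{r\coth r}{\sqrt{1+\lambda}}.$$
Let $\varphi(\theta)=e^{-i\lambda\theta}D(u_0e^{i\theta})/D(u_0)$. Cauchy's formula and (18) give
$$Q_{n,m}=\frac{d_nD(u_0)^n}{2\pi u_0^m}\int_{-\pi}^\pi\varphi(\theta)^n\,(Dj)(u_0e^{i\theta})\,\big(1+O(1/n)\big)\,d\theta.$$

Positivity of the coefficients gives $|\varphi(\theta)|\le e^{-c\theta^2}$, uniformly for $\lambda$ in a compact subset of $(0,\infty)$. So the $O(1/n)$ term contributes $O(n^{-3/2})$ to the integral. Near 0,
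$$\log\varphi=-\sigma^2\theta^2/2+ic'\theta^3+O(\theta^4).$$
In Laplace's method the first-order corrections are odd in $\theta$ and integrate to zero. The integral is therefore $(Dj)(u_0)\sqrt{2\pi/(n\sigma^2)}\,(1+O(1/n))$. Since $D(u_0)^nu_0^{-m}=r^{2n}(\coth r)^{2N}$, Theorem 3 follows. ∎
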